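\documentclass[reqno,12pt]{amsart}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathscr F}
\newcommand{\one}{\mathds 1}
\newcommand{\ee}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A short proof of conditioned limit theorems]{A short proof of the conditioned limit theorems for hyperbolic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A50, 37D35; Secondary 60F05, 60G42}
\keywords{Conditioned local limit theorem; exit time; Gibbs measure; Wald's identity}

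\begin{abstract}
Grama, Quint and Xiao proved integral and local limit theorems for the Birkhoff sums of a centered H\"older function on a subshift of finite type, conditioned to stay non-negative. We give a short proof of these theorems under the same hypotheses. The harmonic measure, the tail of the exit time and the Rayleigh law are all obtained from Wald's identity. The local theorem then follows by removing the constraint on a small central part of the trajectory and inverting one Fourier transform.
\end{abstract}

\maketitle
\tableofcontents

\section{Statement of the results and motivation}

\subsection{Main results}
Let $\nu$ be a Gibbs measure on a mixing two-sided subshift of finite type $(\X,T)$; see Section \ref{sec-back} for the definitions. Throughout the paper, $f:\X\to\R$ is H\"older continuous, $\nu(f)=0$, and $f$ is not a coboundary. The sums
\[
S_nf=f+f\circ T+\dots+f\circ T^{n-1},\qquad S_0f=0,
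\]
then obey the central limit theorem with variance $\sigma^2=\lim_n n^{-1}\nu((S_nf)^2)>0$, see \cite{PP90}. We are interested in the trajectories which, started at $t\in\R$, have not yet become negative. They are described by the exit time
\[
\tau_t^f(x)=\inf\{k\geq1:\ t+S_kf(x)<0\}.
\]

The four theorems below are due to Grama, Quint and Xiao \cite[Theorems 1.1, 1.3, 1.5 and 1.7]{GQX}. Our contribution is their proof. The first one defines the \emph{harmonic measure} of $f$.

\begin{theorem}\label{thm-measure}
There is a unique Radon measure $\mu^f$ on $\X\times\R$ such that, for all $\varphi\in C_c(\X\times\R)$,
\begin{equation}\label{eq-measure}
\lim_{n\to\infty}\int\varphi(x,t)\,S_nf(x)\,\one_{\{\tau_t^f(x)>n\}}\,\nu(dx)\,dt=\int\varphi\,d\mu^f .
\end{equation}
For the same functions $\varphi$,
\begin{equation}\label{eq-harmonic}
\int\varphi\,d\mu^f=\int\varphi\big(T^{-1}x,\,t-f(T^{-1}x)\big)\one_{\{t\geq0\}}\,\mu^f(dx,dt).
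\end{equation}
The projection of $\mu^f$ on $\R$ has a non-decreasing density $V^f$, and $V^f(t)\geq t-C$ for some constant $C$.
\end{theorem}

We write $\check\mu^{(-f)}$ and $\check V^{(-f)}$ for the measure and the density given by this theorem for the system $(\X,T^{-1},\nu)$ and the observable $-f\circ T^{-1}$. The two harmonic measures govern the two ends of a long non-negative trajectory.

\begin{theorem}\label{thm-exit}
For all $\varphi\in C_c(\X\times\R)$, as $n\to\infty$,
\begin{align}
\sqrt n\int\varphi(x,t)\one_{\{\tau_t^f(x)>n\}}\,\nu(dx)\,dt
&\to\frac{2}{\sigma\sqrt{2\pi}}\int\varphi\,d\mu^f,\label{eq-exit1}\\
\sqrt n\int\varphi(T^nx,t+S_nf(x))\one_{\{\tau_t^f(x)>n-1\}}\,\nu(dx)\,dt
&\to\frac{2}{\sigma\sqrt{2\pi}}\int\varphi\,d\check\mu^{(-f)}.\label{eq-exit2}
\end{align}
\end{theorem}

The 2021 version of \cite{GQX} has $\tau_t^f>n$ in \eqref{eq-exit2}. That condition forces $t+S_nf\geq0$, so the limit must then be restricted to $\{t\geq0\}$. This variant is covered by Corollary \ref{cor} below.

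Next comes the conditioned central limit theorem. Its limit is the Rayleigh law, with density $\phi^+(u)=ue^{-u^2/2}\one_{\{u\geq0\}}$.

\begin{theorem}\label{thm-clt}
For all $F\in C_c(\X\times\X\times\R\times\R)$,
\begin{multline*}
\lim_{n\to\infty}\sqrt n\int F\Big(x,T^nx,t,\frac{S_nf(x)}{\sigma\sqrt n}\Big)\one_{\{\tau_t^f(x)>n\}}\,\nu(dx)\,dt\\
=\frac{2}{\sigma\sqrt{2\pi}}\int F(x,x',t,t')\,\phi^+(t')\,\nu(dx')\,dt'\,\mu^f(dx,dt).
\end{multline*}
\end{theorem}

The principal result is the local theorem. Call $f$ \emph{non-arithmetic} if no function $pf+q$, with $p\neq0$ and $q\in\R$, is cohomologous to an integer-valued function.

\begin{theorem}\label{thm-llt}
If $f$ is non-arithmetic, then for all $F\in C_c(\X\times\X\times\R\times\R)$,
\begin{multline*}
\lim_{n\to\infty}n^{3/2}\int F\big(x,T^nx,t,t+S_nf(x)\big)\one_{\{\tau_t^f(x)>n-1\}}\,\nu(dx)\,dt\\
=\frac{2}{\sigma^3\sqrt{2\pi}}\int F(x,x',t,t')\,\mu^f(dx,dt)\,\check\mu^{(-f)}(dx',dt').
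\end{multline*}
\end{theorem}

The corollaries stated in \cite[Section 1]{GQX} are contained in the following one.

\begin{corollary}\label{cor}
In the limits above, the test function may be multiplied by indicators of intervals in its real variables. In particular, if $f$ is non-arithmetic and $a<b$ are real numbers, then
\[
\lim_{n\to\infty}n^{3/2}\int_a^b\nu(\tau_t^f=n)\,dt=\frac{2}{\sigma^3\sqrt{2\pi}}\int_a^bV^f(t)\,dt\int_{-\infty}^0\check V^{(-f)}(t')\,dt'.
\]
\end{corollary}

\subsection{Previous work and motivation}
For independent increments, such results classically rest on the Wiener--Hopf factorization \cite{Fel,Car}. Denisov and Wachtel \cite{DW15} introduced a method based instead on harmonic functions and Brownian approximation; their notes \cite{DW26} give a recent account of it in dimension one. Grama, Lauvergnat and Le Page carried this method over to Markov chains \cite{GLL18,GLL20}.

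The proof in \cite{GQX} starts from the exit time asymptotics and the conditioned central limit theorem of \cite{GLL18}. It builds $\mu^f$ from conditioned Markov measures, and extends each statement in stages to observables depending on all coordinates. Theorem \ref{thm-llt} is reached through an ordinary local limit theorem with explicit remainder, and then a conditioned one at scale $1/n$, whose lower bound needs a Fuk-type martingale inequality. The later work \cite{GQX2} on linear groups has the same architecture. We know of no shorter published route to these theorems.

None of those intermediate results is needed here. From dynamics we use only the Gibbs inequality, Sinai's lemma and the classical spectral theory of Ruelle operators. The proof rests on three observations.
\begin{enumerate}
\item Wald's identity at time $0$ gives the generating function of the exit time to first order, hence its tail. The same identity at time $n$ converts this tail into the Laplace transform of the Rayleigh law.
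\item After integration in $t$, the indicator of survival becomes a \emph{continuous} function of the minimum of the trajectory. Passing to a general H\"older observable is then a matter of uniform continuity.
\item Removing the constraint on a central block of length about $\delta n$ costs $O(\sqrt\delta\,n^{-3/2})$, by a union bound. What remains is one Fourier integral, computed by dominated convergence.
\end{enumerate}

Several ingredients are borrowed. Wald's identity, and the use of Tauberian theorems for first passage times, can be found in \cite[Chapters XII and XVIII]{Fel}. The Markov form of Wald's martingale is also classical, see \cite[Chapter XI]{Asm}. Cutting the trajectory into three blocks and reversing the last one is the scheme of \cite{DW15,GLL20,GQX}. Peign\'e and Pham \cite{PePh} combined it with bounded distortion to get estimates of order $n^{-3/2}$, as we do in Lemma \ref{lem-three}. The approximation of Lemma \ref{lem-approx} and the duality \eqref{eq-dual} appear in \cite{GQX}; we include their short proofs. The treatment of test functions at the end of Proposition \ref{prop-ends} is the one in Breiman's book \cite[Chapter 10]{Bre}.

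\section{Background and auxiliary statements}\label{sec-back}

We write $\E$ for integration against $\nu(dx)$, and $\E(\xi;B)=\E(\xi\one_B)$. Constants $C$ may depend on $f$, $\nu$ and the parameters fixed in a statement, but never on the lengths of the time intervals involved. We set
\[
\kappa_n=\sigma\sqrt{\pi n/2},\qquad Z_n=\frac{S_nf}{\sigma\sqrt n}.
\]

\subsection{Subshifts and Gibbs measures}
The space $\X$ consists of the sequences $(x_i)_{i\in\mathbb Z}$ in a finite alphabet which are admissible for a $0$--$1$ matrix having a positive power, and $(Tx)_i=x_{i+1}$. A function is $\alpha$-H\"older, where $0<\alpha<1$, if its values at two points that agree for $|i|<j$ differ by $O(\alpha^j)$. Two functions are cohomologous if they differ by a coboundary $h\circ T-h$, with $h$ H\"older. A cylinder is a set obtained by prescribing finitely many coordinates, possibly none. For a word $w$ of length $|w|=n$, put $[w]=\{x:x_1\cdots x_n=w\}$. Summing two geometric series gives a constant $D$ such that
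\begin{equation}\label{eq-dist}
\sum_{i=0}^{n-1}|f(T^ix)-f(T^ix')|\leq D\qquad\text{for }x,x'\in[w],\ |w|=n.
\end{equation}

An invariant probability $\nu$ is a Gibbs measure if, for some H\"older function $\psi_0$, one has $C^{-1}\leq\nu[x_1\cdots x_n]\,e^{S_n\psi_0(x)}\leq C$ for all $x$ and $n$. This is equivalent to the definition by Ruelle operators used in \cite{GQX}, see \cite[Chapter 1]{Bow}. It implies
\begin{equation}\label{eq-qb}
\nu[ww']\leq C\,\nu[w]\,\nu[w'].
\end{equation}
The definition is symmetric under reversal of time. Hence whatever we prove for $(T,f)$ also holds for the \emph{reversed system} $(T^{-1},-f\circ T^{-1})$, with the same $\sigma$.

\subsection{Exit times and duality}
Put $\check S_nf=S_nf\circ T^{-n}$ and, for $n\geq1$,
\[
M_n=M_n^f=\max_{1\leq j\leq n}(-S_jf),\qquad \check M_n=\max_{1\leq j\leq n}\check S_jf .
\]
Then $\{\tau_t^f>n\}=\{M_n\leq t\}$. For the reversed system, the Birkhoff sums are $-\check S_nf$, and $\check M_n$ plays the role of $M_n$. Both maxima are at least $-\|f\|_\infty$.

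The map $(x,t)\mapsto(x',t')=(T^nx,t+S_nf(x))$ preserves $\nu\otimes dt$, and $t+S_{n-j}f(x)=t'-\check S_jf(x')$. Therefore, for $1\leq m\leq n$,
\begin{equation}\label{eq-dual}
t+S_jf(x)\geq0\ \text{ for all }n-m\leq j<n\quad\Longleftrightarrow\quad\check M_m(x')\leq t'.
\end{equation}

\subsection{Spectral gap}
Let $\F_n$ be the $\sigma$-algebra generated by $(x_i)_{i\leq n}$. For a past $y=(y_i)_{i\leq0}$ and a word $w$, let $yw$ be their concatenation. By the Ruelle--Perron--Frobenius theorem for $T^{-1}$ \cite[Chapters 2 and 3]{PP90}, there is an $\F_1$-measurable H\"older function $\psi$ such that, for $|w|=n$,
\begin{equation}\label{eq-cond}
\nu([w]\mid\F_0)(y)=e^{-S_n\psi(yw)}\,\one_{\{yw\text{ is admissible}\}}.
\end{equation}
We always use this version of the conditional probabilities.

Suppose that $f$ is $\F_0$-measurable, and choose $\alpha$ so that $f$ and $\psi$ are $\alpha$-H\"older. On the Banach space of complex $\alpha$-H\"older functions of the past, with its usual norm $\|\cdot\|$, define for $z\in\mathbb C$
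\[
P_z\varphi=\E(e^{zf}\,\varphi\circ T\mid\F_0),\qquad\text{so that}\qquad P_z^n\varphi=\E(e^{zS_nf}\,\varphi\circ T^n\mid\F_0).
\]
This is the Ruelle operator of $T^{-1}$ with potential $(zf-\psi)\circ T^{-1}$. We quote the following facts from \cite[Theorems 2.2 and 4.5, and Chapter 4]{PP90}.

\begin{lemma}\label{lem-spec}
For $z$ near $0$, the operator $P_z$ has a simple eigenvalue $\lambda_z$ with eigenprojection $\Pi_z$. Both are analytic in $z$ and real for real $z$. For some $\rho<1$, uniformly in $z$ near $0$,
\[
\|P_z^n-\lambda_z^n\Pi_z\|\leq C\rho^n,\qquad\Pi_0\varphi=\nu(\varphi),\qquad\lambda_z=1+\tfrac12\sigma^2z^2+O(|z|^3).
\]
If $f$ is non-arithmetic, then $P_{i\theta}$ has spectral radius less than $1$ for every real $\theta\neq0$.
\end{lemma}

Consequently, if $R>0$ is small, there are $C,\beta>0$ such that
\begin{equation}\label{eq-gauss}
\|P_{i\theta}^n\|\leq Ce^{-\beta n\theta^2}\qquad(|\theta|\leq R,\ n\geq0).
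\end{equation}
If $f$ is non-arithmetic, this holds for every $R$, by compactness and the continuity of $\theta\mapsto P_{i\theta}$.

\subsection{Approximation}
Call a H\"older function \emph{adapted} if it is $\F_\ell$-measurable for some $\ell$. Given an adapted function and finitely many indicators of cylinders, we can make all of them $\F_0$-measurable by composing them with one power of $T^{-1}$. Since $\nu$ is invariant, this changes none of the integrals that we consider. Put
\[
\Delta(f,g)=\sup_{n}\|S_nf-S_ng\|_\infty .
\]
Replacing $f$ by $g$ moves each of $S_nf$, $\check S_nf$, $M_n$ and $\check M_n$ by at most $\Delta(f,g)$.

\begin{lemma}\label{lem-approx}
For every $\ee>0$ there is an adapted function $g$, cohomologous to $f$, with $\Delta(f,g)\leq\ee$.
\end{lemma}

\begin{proof}
By Sinai's lemma \cite[Proposition 1.2]{PP90} for $T^{-1}$, we have $f=f_0+h\circ T-h$, where $f_0$ and $h$ are H\"older and $f_0$ is $\F_0$-measurable. Take a locally constant $h'$ with $\|h-h'\|_\infty\leq\ee/2$, and set $g=f_0+h'\circ T-h'$.
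\end{proof}

Such a function $g$ has the same mean and variance as $f$, and is non-arithmetic if $f$ is.

\section{Harmonic measure and conditioned limit theorems}

\subsection{Adapted observables}

\begin{proposition}\label{prop-wald}
Let $f$ be adapted, $U$ a cylinder, $t\in\R$ and $\tau=\tau_t^f$. There is a number $V=V^f(U,t)\geq0$ such that, for every bounded continuous $G$ on $\X\times\R$,
\begin{align}
\E(S_nf;\,U,\ \tau>n)&\to V,\label{eq-A}\\
\kappa_n\,\E\big(G(T^nx,Z_n);\,U,\ \tau>n\big)&\to V\int G(x',u)\,\phi^+(u)\,\nu(dx')\,du.\label{eq-B}
\end{align}
Moreover $V^f(\X,t)\geq t-C$, with $C$ independent of $t$.
\end{proposition}

\begin{proof}
We may assume that $f$ and $U$ are $\F_0$-measurable. Then $\tau$ is a stopping time of $(\F_n)$.

\emph{Step 1: Wald's identity.}
Let $r_z=\Pi_z1$. Then $P_zr_z=\lambda_zr_z$, and $r_z=1+zr'+O(|z|^2)$ uniformly on $\X$, for some bounded real function $r'$. For small real $s$, write $\lambda=\lambda_{-s}$. The eigenvalue equation says that
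\[
W_n=\lambda^{-n}e^{-sS_nf}\,\frac{r_{-s}\circ T^n}{r_{-s}}
\]
is a martingale with $W_0=1$. Differentiating at $s=0$, we see that $N_n=S_nf+r'\circ T^n-r'$ is a martingale too.

From now on $s>0$ is small, so that $\lambda>1$. With $K=|t|+\|f\|_\infty$, we have $S_nf\geq-K$ for $n\leq\tau$, and $|S_\tau f|\leq K$ on $\{\tau<\infty\}$. Thus $W_{n\wedge\tau}$ is bounded, and it tends to $0$ on $\{\tau=\infty\}$. Setting $W_\infty=0$, we get by optional stopping
\begin{equation}\label{eq-wald}
\E(W_n;\,U,\ \tau>n)=\E(W_\tau;\,U,\ \tau>n)\qquad(n\geq0).
\end{equation}
Also, uniformly on $\{\tau<\infty\}$,
\begin{equation}\label{eq-exp}
W_\tau=\lambda^{-\tau}\big(1-sN_\tau+O(s^2)\big),\qquad|N_\tau|\leq K+2\|r'\|_\infty .
\end{equation}
Taking $n=0$, $U=\X$ and $s\to0$ in \eqref{eq-wald} shows that $\tau<\infty$ almost surely.

Define $V=-\E(N_\tau;U)$. Since $\E(N_{n\wedge\tau};U)=0$, we have
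\[
\E(N_n;\,U,\ \tau>n)=-\E(N_\tau;\,U,\ \tau\leq n)\to V.
\]
This gives \eqref{eq-A}, because $N_n-S_nf$ is uniformly bounded and $\nu(\tau>n)\to0$. Since $S_\tau f<-t$, we also get $V^f(\X,t)\geq t-2\|r'\|_\infty$.

\emph{Step 2: the tail of $\tau$.}
By \eqref{eq-wald} with $n=0$, \eqref{eq-exp} and dominated convergence,
\[
\E(1-\lambda^{-\tau};U)=s\,(V+o(1))\qquad\text{as }s\downarrow0.
\]
In particular $V\geq0$. Put $p_n=\nu(U,\tau>n)$ and $\zeta=1/\lambda$. As $1-\zeta\sim\sigma^2s^2/2$, we obtain
\[
\sqrt{1-\zeta}\,\sum_{n\geq0}p_n\zeta^n=\frac{\E(1-\zeta^\tau;U)}{\sqrt{1-\zeta}}\to\frac{\sqrt2\,V}{\sigma}\qquad\text{as }\zeta\uparrow1.
\]
For a non-increasing sequence $p_n\geq0$, the Tauberian theorem \cite[XIII.5, Theorem 5]{Fel} states that if the left side has a positive limit, then $\sqrt{\pi n}\,p_n$ has the same limit. The same is true for the limit $0$, since $np_n\leq e\sum_jp_j(1-1/n)^j$. Hence
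\begin{equation}\label{eq-tail}
\kappa_n\,\nu(U,\ \tau>n)\to V.
\end{equation}
This proves \eqref{eq-B} when $V=0$, so we assume $V>0$.

\emph{Step 3: the Rayleigh law.}
Let $\nu_n$ be $\nu$ conditioned on $U\cap\{\tau>n\}$. By \eqref{eq-tail}, $\nu_n(\tau/n>v)\to v^{-1/2}$ for $v\geq1$. Fix $a>0$ and take $s=a/(\sigma\sqrt n)$, so that $n\log\lambda\to a^2/2$. By \eqref{eq-wald} and \eqref{eq-exp},
\[
\nu_n(e^{-aZ_n})=(1+O(s))\,\nu_n(\lambda^{n-\tau})\to\int_1^\infty e^{-a^2(v-1)/2}\,\frac{dv}{2v^{3/2}}.
\]
Integrating by parts and substituting $v=(1+u/a)^2$, we find that the limit equals
\[
1-a\int_0^\infty e^{-au-u^2/2}\,du=\int_0^\infty e^{-au}\phi^+(u)\,du.
\]
Under $\nu_n$, the variable $Z_n+t/(\sigma\sqrt n)$ is non-negative. By the continuity theorem for Laplace transforms, the law of $Z_n$ under $\nu_n$ tends to the Rayleigh law.

\emph{Step 4: the point $T^nx$.}
Vague convergence of probability measures to a probability measure implies weak convergence. So it is enough to prove \eqref{eq-B} for $G(x',u)=\one_{U'}(x')\chi(u)$, with $U'$ a cylinder and $\chi\in C_c(\R)$. We may assume that $U'\in\F_0$ as well. Fix $j\geq1$. As $n\to\infty$, we have $\|\chi(Z_{n+j})-\chi(Z_n)\|_\infty\to0$ and, by \eqref{eq-tail}, $\kappa_n\nu(U,\,n<\tau\leq n+j)\to0$. Conditioning on $\F_n$, we see that the left side of \eqref{eq-B} at time $n+j$ is
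\[
\kappa_n\,\E\big((P_0^j\one_{U'})\circ T^n\;\chi(Z_n);\,U,\ \tau>n\big)+o(1).
\]
Now $P_0^j\one_{U'}=\nu(U')+O(\rho^j)$ uniformly. Let $n\to\infty$, using Step 3, and then let $j\to\infty$.
\end{proof}

\subsection{General observables}
For general $f$ we work with the pair $(x,M_n(x))$.

\begin{proposition}\label{prop-eta}
For every $c\in\R$,
\begin{equation}\label{eq-bound}
\sup_{n\geq1}\E\big(\kappa_n+|S_nf|;\ M_n\leq c\big)<\infty.
\end{equation}
There is a Radon measure $\eta^f$ on $\X\times\R$ such that, for all $\Phi\in C_c(\X\times\R)$ and all bounded uniformly continuous $G$ on $\X\times\R$,
\begin{align}
\E\big(\Phi(x,M_n)\,S_nf\big)&\to\eta^f(\Phi),\label{eq-A2}\\
\kappa_n\,\E\big(\Phi(x,M_n)\,G(T^nx,Z_n)\big)&\to\eta^f(\Phi)\int G(x',u)\,\phi^+(u)\,\nu(dx')\,du.\label{eq-B2}
\end{align}
Moreover $\eta^g(\Phi)\to\eta^f(\Phi)$ when $g$ is cohomologous to $f$ and $\Delta(f,g)\to0$.
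\end{proposition}

\begin{proof}
Let $g$ be adapted and cohomologous to $f$, with $\Delta(f,g)\leq1$. In \eqref{eq-A} and \eqref{eq-B} for $g$, we may replace $S_ng$ by $S_nf$ while keeping $\tau=\tau_t^g$. Indeed $\kappa_n\nu(\tau>n)$ is bounded and $G$ is uniformly continuous. The set $\{M_n^f\leq c\}$ is contained in $\{\tau^g_{c+1}>n\}$, and on the latter $|S_nf|\leq S_nf+2|c|+4$. This proves \eqref{eq-bound}.

Let $\Phi(x,a)$ vanish for $a\geq c$, and let $\ee>0$. By Lemma \ref{lem-approx} and uniform continuity, we can choose $g$ as above with $|\Phi(x,M_n^f)-\Phi(x,M_n^g)|\leq\ee$ for all $x$ and $n$. Approximate $\Phi$ uniformly within $\ee$ by a finite sum $\sum_ic_i\one_{U_i}(x)\one_{\{a\leq t_i\}}$, with cylinders $U_i$ and $t_i\leq c$. Then
\[
\Big|\Phi(x,M_n^f)-\sum_ic_i\one_{U_i}(x)\one_{\{\tau^g_{t_i}>n\}}\Big|\leq2\ee\,\one_{\{M_n^f\leq c+1\}}.
\]
Put $V_\ee=\sum_ic_iV^g(U_i,t_i)$. By \eqref{eq-bound} and Proposition \ref{prop-wald}, all limit points of the left side of \eqref{eq-A2} lie within $C\ee$ of $V_\ee$. Those of \eqref{eq-B2} lie within $C\ee$ of $V_\ee\int G\phi^+\,d\nu\,du$. Here $C$ does not depend on $\ee$. So both limits exist and have the stated form, with $\eta^f(\Phi)=\lim_{\ee\to0}V_\ee$. Taking $G=1$ shows that $\eta^f$ is a positive linear functional, hence a Radon measure.

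Finally, let $g$ be any function cohomologous to $f$ with $\Delta(f,g)\leq1$, and let $\omega_\Phi$ be the modulus of continuity of $\Phi$ in $a$. By \eqref{eq-B2} with $G=1$ and \eqref{eq-bound} for $f$, we have $|\eta^f(\Phi)-\eta^g(\Phi)|\leq C\,\omega_\Phi(\Delta(f,g))$.
\end{proof}

We write $\eta=\eta^f$, and $\check\eta$ for the corresponding measure of the reversed system. Since $M_n\geq-\|f\|_\infty$, the measure $\eta$ is carried by $\{a\geq-\|f\|_\infty\}$. Hence, by a cut-off, \eqref{eq-A2} and \eqref{eq-B2} hold for every continuous $\Phi$ that vanishes for large positive $a$.

\subsection{Proof of Theorems \ref{thm-measure}, \ref{thm-exit} and \ref{thm-clt}}\label{sec-proofs}
Let $\varphi$ be a function of $C_c(\X\times\R)$, possibly multiplied by the indicator of an interval in $t$. The function $\bar\varphi(x,a)=\int_a^\infty\varphi(x,t)\,dt$ is continuous and vanishes for large $a$, and
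\[
\int\varphi(x,t)\one_{\{\tau_t^f(x)>n\}}\,dt=\bar\varphi(x,M_n(x)).
\]
Define $\mu^f$ by
\begin{equation}\label{eq-mu}
\int\varphi\,d\mu^f=\int\Big(\int_a^\infty\varphi(x,t)\,dt\Big)\,\eta(dx,da).
\end{equation}
With $\Phi=\bar\varphi$, formula \eqref{eq-A2} is \eqref{eq-measure}, and \eqref{eq-B2} with $G=1$ is \eqref{eq-exit1}. Uniqueness of $\mu^f$ is clear. Formula \eqref{eq-exit2} is \eqref{eq-exit1} for the reversed system, by \eqref{eq-dual} with $m=n-1$.

By \eqref{eq-mu}, the projection of $\mu^f$ on $\R$ has the non-decreasing density $V^f(t)=\eta(\X\times(-\infty,t])$. Fix an adapted $g$ cohomologous to $f$ with $\Delta(f,g)\leq1$. Apply \eqref{eq-B2} to $G=1$ and a continuous $\Phi$ with $\one_{\{a\leq t-1\}}\leq\Phi\leq\one_{\{a\leq t\}}$. This gives $V^f(t)\geq V^g(\X,t-2)\geq t-C$.

Let $\tilde\varphi$ be the integrand on the right of \eqref{eq-harmonic}. The change of variables $(x,t)\mapsto(Tx,t+f(x))$ gives
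\[
\int\varphi\,\one_{\{\tau_t^f>n+1\}}\,d\nu\,dt=\int\tilde\varphi\,\one_{\{\tau_t^f>n\}}\,d\nu\,dt .
\]
Applying \eqref{eq-exit1} to both sides proves \eqref{eq-harmonic}.

For $F(x,x',t,t')=\varphi(x,t)G(x',t')$, Theorem \ref{thm-clt} is \eqref{eq-B2}. Any $F\in C_c$ is a uniform limit of sums of such products, supported in a fixed compact set, and \eqref{eq-bound} controls the error. \qed

\section{Proof of Theorem \ref{thm-llt}}

\subsection{Upper bounds}
For $c>0$ and integers $n_1,n_2,n_3\geq0$ with sum $n$, let $E_c(n_1,n_2,n_3)$ be the set where
\[
|S_nf|\leq c,\qquad S_jf\geq-c\ \text{ for }0\leq j\leq n_1\text{ and for }n-n_3\leq j\leq n.
\]
Nothing is required inside the central block, of length $n_2$.

\begin{lemma}\label{lem-three}
We have $\nu(E_c(n_1,n_2,n_3))\leq C\prod_{i=1}^3(n_i+1)^{-1/2}$. In particular, $\nu(E_c(n,0,0))\leq Cn^{-3/2}$.
\end{lemma}

\begin{proof}
We first note that, for every $c>0$,
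\begin{equation}\label{eq-conc}
\sup_{u\in\R}\nu(|S_nf-u|\leq c)\leq C(n+1)^{-1/2}.
\end{equation}
By Lemma \ref{lem-approx}, it suffices to check this when $f$ is $\F_0$-measurable. Esseen's concentration inequality \cite[Chapter 1]{Pet} bounds the left side by $C_{c,R}\int_{-R}^R|\E e^{i\theta S_nf}|\,d\theta$, for any $R>0$. Since $\E e^{i\theta S_nf}=\nu(P_{i\theta}^n1)$, the bound follows from \eqref{eq-gauss}.

Now consider the words $w_1w_2w_3$, with $|w_i|=n_i$, whose cylinder meets $E_c(n_1,n_2,n_3)$. By \eqref{eq-dist},
\begin{gather*}
[w_1]\subset\{M_{n_1}\leq c+D\},\qquad[w_3]\subset\{\check M_{n_3}\circ T^{n_3}\leq2c+D\},\\
[w_2]\subset\{|S_{n_2}f+u_1+u_3|\leq c+3D\},
\end{gather*}
where $u_i$ is the value of $S_{n_i}f$ at a point of $[w_i]$ chosen once and for all. By \eqref{eq-qb}, $\nu[w_1w_2w_3]\leq C\nu[w_1]\nu[w_2]\nu[w_3]$. Sum first over $w_2$, using \eqref{eq-conc}. Then sum over $w_1$ and $w_3$, using \eqref{eq-bound} for the system and for its reversal. An empty block contributes a factor $1$.

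The second claim follows because $E_c(n,0,0)\subset E_c(n_1,n_2,n_3)$ for every splitting of $n$, in particular one into three nearly equal parts.
\end{proof}

The next lemma shows that a short central block rarely comes close to zero.

\begin{lemma}\label{lem-middle}
For $m,k\geq1$, the set of $x\in E_c(m,k,m)$ such that $S_jf(x)\leq c$ for some $m<j<m+k$ has measure at most $C\sqrt k/m^2$.
\end{lemma}

\begin{proof}
Let $j$ be the first such index. Then $S_if(x)\geq-c$ for all $i<j$, and $-c-\|f\|_\infty\leq S_jf(x)\leq c$. With $c'=2c+\|f\|_\infty$, it follows that
\[
x\in E_{c'}(j,0,0),\qquad T^jx\in E_{c'}(0,m+k-j,m).
\]
Cover this event by cylinders $[ww']$ with $|w|=j$ and $|w'|=2m+k-j$. By \eqref{eq-dist}, \eqref{eq-qb} and Lemma \ref{lem-three}, its measure is at most
\[
C\,\nu\big(E_{c'+D}(j,0,0)\big)\,\nu\big(E_{c'+D}(0,m+k-j,m)\big)\leq Cm^{-3/2}(m+k-j)^{-1/2}m^{-1/2}.
\]
It remains to sum over $j$.
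\end{proof}

\subsection{The two ends of the trajectory}
From now on $f$ is non-arithmetic. Fix $\delta\in(0,1)$ and write
\[
n=2m+k,\qquad m=\lfloor n/(2+\delta)\rfloor,\qquad\text{so that }k/m\to\delta.
\]
Fourier transforms are taken with the kernel $e^{i\theta s}$. Set
\[
\gamma_\delta=\frac1{2\pi}\int_\R|\widehat{\phi^+}(u)|^2e^{-\delta u^2/2}\,du .
\]

\begin{proposition}\label{prop-ends}
For every $H\in C_c((\X\times\R)\times(\X\times\R)\times\R)$, as $n\to\infty$,
\[
\Lambda_n(H):=\sigma\sqrt m\,\kappa_m^2\;\E\,H\big(x,M_m(x),T^nx,\check M_m(T^nx),S_nf(x)\big)\to\gamma_\delta\int H\,d\eta\,d\check\eta\,ds.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reductions.}
Suppose that $H(x,a,x',a',s)$ vanishes unless $a,a',|s|\leq c$. Then the integrand of $\Lambda_n(H)$ vanishes outside $E_{2c}(m,k,m)$, so Lemma \ref{lem-three} gives $|\Lambda_n(H)|\leq C\|H\|_\infty$ for large $n$. By uniform approximation, it suffices to treat
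\[
H=\Phi(x,a)\,\Phi'(x',a')\,G(s),\qquad\Phi=\one_U(x)\chi(a),\qquad\Phi'=\one_{U'}(x')\chi'(a').
\]
Here $U,U'$ are cylinders, $\chi,\chi'\geq0$ are Lipschitz with compact support, and $G\in C_c(\R)$.

If $f$ is replaced by a cohomologous $g$ with $\Delta(f,g)\leq1$, the old and new integrands both vanish outside the set $E_{2c+2}(m,k,m)$ defined with $f$. So $\Lambda_n(H)$ changes by at most $C\omega_H(\Delta(f,g))$, uniformly in $n$, where $\omega_H$ is the modulus of continuity of $H$ in its real variables. The claimed limit is also continuous under this replacement, by Proposition \ref{prop-eta}. By Lemma \ref{lem-approx} we may therefore assume that $f$ is adapted, and then that $f$, $U$ and $U'$ are $\F_0$-measurable.

Let $\varrho_n$ be the finite positive measure on $\R$ defined by $\varrho_n(G)=\Lambda_n(\Phi\,\Phi'\,G)$. We must show that it converges vaguely to $L\,ds$, where $L=\gamma_\delta\,\eta(\Phi)\,\check\eta(\Phi')$. Put
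\[
A(x)=\Phi(x,M_m(x)),\quad B(x)=\Phi'(T^mx,\check M_m(T^mx)),\quad b_\theta=\E(Be^{i\theta S_mf}\mid\F_0).
\]
Both $A$ and $B$ are $\F_m$-measurable. Conditioning on $\F_{m+k}$ and then on $\F_m$ gives
\begin{equation}\label{eq-fourier}
\widehat\varrho_n(\theta)=\sigma\sqrt m\,\kappa_m^2\;\E\big(A\,e^{i\theta S_mf}\,(P_{i\theta}^kb_\theta)\circ T^m\big).
\end{equation}

\emph{Step 2: for every $R>0$, we have $\|b_\theta\|\leq C/\kappa_m$ for $|\theta|\leq R$ and large $m$.}
By \eqref{eq-cond}, $b_\theta=\sum_{|w|=m}b_{\theta,w}$, where
\[
b_{\theta,w}(y)=e^{-S_m\psi(yw)}\,e^{i\theta S_mf(yw)}\,B(yw)
\]
if $yw$ is admissible, and $b_{\theta,w}(y)=0$ otherwise. Let two pasts $y,y'$ share their last $j\geq1$ coordinates. Then $yw$ is admissible if and only if $y'w$ is. For each $l\leq m$, the values of $S_lf$ at these two points differ by at most $C\alpha^j$, and so do those of $S_l\psi$. The same therefore holds for $\check M_m\circ T^m=\max_{0\leq l<m}(S_mf-S_lf)$. For large $m$, the factor $\one_{U'}\circ T^m$ depends on $w$ only. Hence
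\[
\|b_{\theta,w}\|\leq C\sup_{y:\ yw\text{ admissible}}e^{-S_m\psi(yw)}\leq C\nu[w].
\]
The last inequality follows by integrating \eqref{eq-cond} over the pasts with a given last coordinate. By \eqref{eq-dist}, $b_{\theta,w}=0$ unless $[w]\subset\{\check M_m\circ T^m\leq c+D\}$, where $c$ bounds the support of $\chi'$. Summing over $w$ and using \eqref{eq-bound} for the reversed system proves the claim.

\emph{Step 3: Fourier inversion.}
We have $\kappa_m\E A\leq C$ by \eqref{eq-bound}. So \eqref{eq-fourier}, Step 2 and \eqref{eq-gauss} give, for every $R$,
\begin{equation}\label{eq-dom}
|\widehat\varrho_n(\theta)|\leq C\sqrt m\,e^{-\beta k\theta^2}\qquad(|\theta|\leq R).
\end{equation}
Now fix $u\in\R$ and take $\theta=u/(\sigma\sqrt m)$. By Lemma \ref{lem-spec}, $P_{i\theta}^k\to e^{-\delta u^2/2}\Pi_0$ in operator norm. By \eqref{eq-B2} for the system and for its reversal,
\begin{align*}
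\kappa_m\,\E(Ae^{i\theta S_mf})&\to\eta(\Phi)\,\widehat{\phi^+}(u),\\
\kappa_m\,\Pi_0b_\theta=\kappa_m\,\E\big(\Phi'(x,\check M_m)\,e^{i\theta\check S_mf}\big)&\to\check\eta(\Phi')\,\widehat{\phi^+}(-u).
\end{align*}
Together with \eqref{eq-fourier} and Step 2, this yields
\[
\frac1{\sigma\sqrt m}\,\widehat\varrho_n\Big(\frac u{\sigma\sqrt m}\Big)\to\eta(\Phi)\,\check\eta(\Phi')\,|\widehat{\phi^+}(u)|^2e^{-\delta u^2/2}.
\]
Let $G$ be continuous and integrable, with $\widehat G$ compactly supported. By Fourier inversion, \eqref{eq-dom} and dominated convergence,
\[
\varrho_n(G)=\frac1{2\pi}\int\widehat G\Big(\frac{-u}{\sigma\sqrt m}\Big)\,\widehat\varrho_n\Big(\frac u{\sigma\sqrt m}\Big)\frac{du}{\sigma\sqrt m}\to L\int G(s)\,ds .
\]
This applies to $G(s)=e^{ivs}G_0(s)$ for every $v\in\R$, where $G_0(s)=s^{-2}(\sin^2s+\sin^2\pi s)$. By L\'evy's continuity theorem, $G_0\varrho_n$ converges weakly to $LG_0\,ds$. Since $G_0$ is continuous and strictly positive, $\varrho_n$ converges vaguely to $L\,ds$.
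\end{proof}

\subsection{End of the proof}
Let $I_n$ be the integral on the left side of Theorem \ref{thm-llt}. Choose $c$ so that $F$ vanishes unless $|t|,|t'|\leq c/2$. Let $J_n$ be the same integral, with the constraint $t+S_jf\geq0$ imposed only for $1\leq j\leq m$ and for $n-m\leq j<n$.

If the two integrands differ at $(x,t)$, then $|t|\leq c/2$ and $x$ belongs to the set of Lemma \ref{lem-middle}. Hence
\begin{equation}\label{eq-error}
\limsup_{n\to\infty}n^{3/2}|I_n-J_n|\leq C\sqrt\delta,
\end{equation}
with $C$ independent of $\delta$. By \eqref{eq-dual},
\[
J_n=\E\,H\big(x,M_m(x),T^nx,\check M_m(T^nx),S_nf(x)\big),
\]
where
\[
H(x,a,x',a',s)=\int_{\max(a,\,a'-s)}^\infty F(x,x',t,t+s)\,dt .
\]
This function is continuous and vanishes unless $a,a',|s|\leq c$. It can be cut off where $a$ or $a'$ is below $-\|f\|_\infty$, so Proposition \ref{prop-ends} applies to it. Moreover
\[
\int H\,ds=\int_a^\infty\!\!\int_{a'}^\infty F(x,x',t,t')\,dt'\,dt,
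\]
so that $\int H\,d\eta\,d\check\eta\,ds=\int F\,d\mu^f\,d\check\mu^{(-f)}$ by \eqref{eq-mu}. Since $\sigma\sqrt m\,\kappa_m^2=\frac\pi2\sigma^3m^{3/2}$, we obtain
\[
\lim_{n\to\infty}n^{3/2}J_n=\frac{2(2+\delta)^{3/2}\gamma_\delta}{\pi\sigma^3}\int F\,d\mu^f\,d\check\mu^{(-f)}.
\]
By Plancherel's formula, $\gamma_\delta\to\int_0^\infty u^2e^{-u^2}du=\sqrt\pi/4$ as $\delta\to0$. So the constant tends to $2/(\sigma^3\sqrt{2\pi})$. In view of \eqref{eq-error}, Theorem \ref{thm-llt} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
For Theorems \ref{thm-measure} and \ref{thm-exit}, indicators of intervals were already allowed in Section \ref{sec-proofs}. Theorems \ref{thm-clt} and \ref{thm-llt} assert the vague convergence of positive measures. The limits give no mass to the sets where $t$ or $t'$ is constant, so indicators of intervals may be inserted. Finally, for $n\geq2$,
\[
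\{\tau_t^f=n\}=\{\tau_t^f>n-1,\ -\|f\|_\infty\leq t+S_nf<0\},
\]
and $\check V^{(-f)}$ vanishes below $-\|f\|_\infty$.
\end{proof}

\end{document}
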